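\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{A quantitative Cobham theorem and definability with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

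\begin{document}

\begin{abstract}
Let $k,\ell$ be multiplicatively independent, and let $f$ be a function from $\N^d$ to a field that has rank at most $w$ in both base $k$ and base $\ell$. We show that, after multiplication by a nonzero polynomial of degree $w^{O(1)}$, the generating series of $f$ has at most $w^{O(\log(2+\log N/\log w))}$ terms up to degree $N$. The bound is optimal. It extends the Cobham-Sem\"enov theorem to automata with advice and with up to $N^{\eps}$ states. As an application we answer a question of Hieronymi, Manthe and Schulz: their Cobham theorem for scalar multiplication fails for definability with parameters, but only by a polylogarithmic amount. For bounded sets it holds with parameters, and it extends to the structures $(\R,<,+,\Z,\alpha\Z)$ for arbitrary irrational $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Numeration systems give rise to expansions of $(\R,<,+,\Z)$ that are expressive and yet can be analyzed by automata. For integer bases this goes back to Boigelot, Rassart and Wolper \cite{BRW}. For a real number $\alpha$, set
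\[
\cR_\alpha:=(\R,<,+,\Z,x\mapsto\alpha x),\qquad \cZ_\alpha:=(\R,<,+,\Z,\alpha\Z).
\]
When $\alpha$ is irrational, $\cZ_\alpha$ is governed by the Ostrowski numeration system of $\alpha$ \cite{H1,Sturmian}. When $\alpha$ is quadratic, the two structures define the same sets and have decidable theories \cite{H1,H2}. Hieronymi, Manthe and Schulz \cite{HMS} proved that if $\alpha$ and $\beta$ generate distinct quadratic fields, then a set definable without parameters in both $\cR_\alpha$ and $\cR_\beta$ is definable in $(\R,<,+,\Z)$. They ask in \cite[Section 7]{HMS} whether this remains true with parameters. One real parameter stores an arbitrary infinite word, so the question concerns automata with advice in the sense of \cite{KRSZ}. For these, neither pumping nor testing on ultimately periodic words is available. We show that the answer is negative and determine the extent of the failure. From now on, \emph{definable means definable with parameters}.

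\begin{thmA}
Let $\alpha,\beta\in\R_{>0}$ be quadratic irrationals with $\Q(\alpha)\ne\Q(\beta)$.
\begin{enumerate}
\item Let $X\subseteq\R^d$ be definable in both $\cR_\alpha$ and $\cR_\beta$. Then there are a constant $C$ and a finite family $\mathcal F$ of sets definable in $(\R,<,+,\Z)$ such that, for every $N\ge3$, the set $X$ agrees on $[-N,N]^d$ with a Boolean combination of at most $(\log N)^C$ integer translates of members of $\mathcal F$.
\item There is $X\subseteq\N$, definable in both $\cR_\alpha$ and $\cR_\beta$, such that for every such family more than $(\log N)^{1/2}$ translates are needed for all large $N$. In particular, $X$ is not definable in $(\R,<,+,\Z)$.
\end{enumerate}
\end{thmA}

For bounded sets there is no failure, and $\alpha$ and $\beta$ need not be quadratic. For non-quadratic $\alpha$ the structure $\cR_\alpha$ defines multiplication \cite{HT}, so the structure to consider is $\cZ_\alpha$.

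\begin{thmB}
Let $\alpha,\beta\in\R$ be irrational. Then the following are equivalent:
\begin{enumerate}
\item $1,\alpha,\beta$ are linearly independent over $\Q$,
\item for every $d$, every bounded subset of $\R^d$ definable in both $\cZ_\alpha$ and $\cZ_\beta$ is definable in $(\R,<,+)$.
\end{enumerate}
\end{thmB}

The method behind Theorem A yields a strengthening of the classical theorem, which we regard as our main result. Let $k,\ell\ge2$ be multiplicatively independent integers. By Cobham \cite{Cobham} and Sem\"enov \cite{Semenov}, a subset of $\N^d$ recognized by finite automata in both bases is definable in $(\N,+)$. Bell \cite{Bell} proved the analogue for regular sequences, and Durand and Rigo \cite{DR} survey many other variants. Exceptional sets of density zero are allowed in \cite{BK,Konieczny}. Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} derived from Krebs' proof \cite{Krebs} a finite version, which applies to initial segments of length doubly exponential in the number of states. We are not aware of an earlier version that allows advice, or a number of states polynomial in the length of the segment.

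Let $\F$ be a field. The \textbf{$k$-rank} of $f:\N^d\to\F$ is the supremum over $n\in\N$ of the ranks of the matrices
\begin{equation}\label{eq:matrix}
\big(f(k^na+b)\big)_{a\in\N^d,\ b\in\{0,\dots,k^n-1\}^d}.
\end{equation}
A function computed from base-$k$ digits by a deterministic or weighted automaton with $w$ states has $k$-rank $O(w)$. This holds for either direction of reading, and even if the transitions depend on the position. In numerical analysis the same quantity is the rank of a quantized tensor train \cite{Khoromskij}. Functions on a finite cube are included by extending them by zero.

\begin{thmC}
Let $k,\ell\ge2$ be multiplicatively independent and let $d\ge1$. There is $C=C(k,\ell,d)$ with the following property. Let $\F$ be a field, let $w\ge2$, and let $f:\N^d\to\F$ have $k$-rank and $\ell$-rank at most $w$. Then there is a nonzero $P\in\F[z_1,\dots,z_d]$ of degree at most $w^C$ such that for every $N\ge1$ the series $P(z)\sum_nf(n)z^n$ has at most
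\begin{equation}\label{eq:bound}
w^{C\log(2+\log N/\log w)}
\end{equation}
nonzero terms with exponent in $[0,N]^d$.
\end{thmC}

The bound is $(\log N)^{O(1)}$ for fixed $w$, and $N^{O(\eps\log(1/\eps))}$ for $w=N^\eps$ with $\eps$ small. It is optimal up to the value of $C$, already for subsets of $\N$ (Example \ref{ex:sharp}). For such sets the conclusion takes a familiar form. Here an \textbf{automaton with advice} for $X\subseteq\{0,\dots,N-1\}$ is a deterministic automaton that decides whether $x\in X$ from the digits of $x<N$, padded to a common length, and whose transition function may depend on the position.

\begin{corD}
Let $k,\ell\ge 2$ be multiplicatively independent. There is $C$ with the following property. Suppose $X\subseteq\{0,\dots,N-1\}$ has automata with advice with $w\ge2$ states in base $k$ and in base $\ell$, at least one of which reads the most significant digit first. Then $\{0,\dots,N-1\}$ splits into at most \eqref{eq:bound} intervals, on each of which $X$ has a period at most $w^C$.
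\end{corD}

So Cobham's theorem persists for machines whose memory is a small constant fraction of the input length. For example, let $t$ be a $k$-automatic binary sequence that avoids $m$-th powers for some $m$, such as the Thue-Morse sequence. Then its first $N$ terms require $N^{c}$ states in base $\ell$, for some $c>0$, even with advice. Without advice, this number of states is the automaticity studied by Shallit \cite{Shallit}.

Theorems A and C both rest on Theorem \ref{thm:main}. As in \cite{Krebs}, we compare blocks of similar size in the two systems. We do not use the density of $k^\Z\ell^\Z$. Independence enters only through the fact that common multiples of $k^n$ and $\ell^m$ are much larger than $\min(k^n,\ell^m)$. At each scale, elimination over a field of rational functions yields a recurrence that holds away from a few clusters. A branching argument then shows that a single recurrence works at all scales. Section 3 supplies what is needed about $\cZ_\alpha$, and Section 5 contains the proofs of the results above.

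\section{Preliminaries}

We write $|x|$ for the maximum norm, $B(x,r)$ for $\{y\in\Z^d:|y-x|\le r\}$, and $\|t\|$ for the distance from $t\in\R$ to $\Z$. Logarithms are natural. Replacing $\alpha$ by a nonzero rational multiple does not change the sets definable in $\cR_\alpha$ or $\cZ_\alpha$. We therefore assume throughout that $\alpha,\beta\in(1,2)$.

\subsection{Continued fractions}
Let $\alpha=[1;a_1,a_2,\dots]$ be irrational, with convergents $p_j/q_j$.

\begin{fact}[{\cite[Chapters I and III]{RS}}]\label{fact:cf}
We have $p_jq_{j+1}-p_{j+1}q_j=\pm1$, $|p_j-q_j\alpha|<1/q_{j+1}$ and $0<p_j\le2q_j$. If $\alpha$ is quadratic, then $q_{j+1}/q_j$ is bounded.
\end{fact}

\begin{fact}[{\cite[Chapter II.4]{RS}}]\label{fact:ost}
Every $n\in\N$ has a unique \textbf{Ostrowski representation} $n=\sum_jb_jq_j$, where $0\le b_0<a_1$, $0\le b_j\le a_{j+1}$, and $b_{j-1}=0$ whenever $b_j=a_{j+1}$. If $\alpha$ is quadratic, there is $c>0$ such that $c/\|n\alpha\|\le q_j\le n$ for all $n,j$ with $b_j\ne0$.
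\end{fact}

\subsection{Quadratic irrationals}

\begin{fact}[{\cite[Theorem 4.4]{HMS}}]\label{fact:hms}
Let $\alpha$ be a quadratic irrational. Then $\cR_\alpha$ and $\cZ_\alpha$ define the same sets. A set of tuples of nonnegative reals is definable in them without parameters if and only if its Ostrowski representations, with integral and fractional digits read in parallel, form an $\omega$-regular language.
\end{fact}

An infinite sequence that satisfies the constraints of Fact \ref{fact:ost} and contains $00$ infinitely often is the sequence of fractional digits of a real number \cite[Chapter II.6]{RS}. Hence a subset of $\N$ is definable in $\cR_\alpha$ if its Ostrowski representations are recognized by a B\"uchi automaton that also reads finitely many fixed sequences of this kind.

\begin{fact}[Schmidt \cite{Schmidt}]\label{fact:schmidt}
Let $\theta_1,\theta_2$ be real algebraic numbers with $1,\theta_1,\theta_2$ linearly independent over $\Q$, and let $\eps>0$. There is $c>0$ such that $\|n\theta_1\|\,\|n\theta_2\|\ge cn^{-1-\eps}$ for all $n\ge1$.
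\end{fact}

\subsection{Linear arithmetic}
A set is \textbf{semilinear} if it is definable in $(\R,<,+)$, that is, if it is a Boolean combination of half-spaces with rational normal vectors. We use cell decomposition and definable choice from \cite[Chapters 3 and 6]{vdD}. By quantifier elimination \cite{Miller}, a subset of $\Z$ definable in $(\R,<,+,\Z)$ is ultimately periodic in both directions.

\begin{fact}\label{fact:woods}
Let $v_1,\dots,v_s\in\Z^d$ lie in an open half-space bounded by a hyperplane through $0$. The set of $x\in\Z^d$ having an odd number of representations $x=\sum_jn_jv_j$ with $n_j\in\N$ is definable in $(\Z,<,+)$.
\end{fact}

Indeed, the number of representations is a piecewise quasi-polynomial with rational coefficients \cite{Woods}, and such a function is periodic modulo $2$ on each piece.

\section{Definability and width}

In this section $\alpha\in(1,2)$ is any irrational number, and definable means definable in $\cZ_\alpha$. We cut real numbers into blocks and show that a formula sees only a bounded amount of information in each block. This is an instance of the composition method \cite{Shelah}. It takes the place of the automata in \cite{H1,Sturmian}.

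Set $\Gamma=\Gamma_\alpha:=\Z+\alpha\Z$. For $\gamma=m+n\alpha$ with $m,n\in\Z$, set $\gamma^*:=m$. Let
\[
\Gamma(r,s):=\{\gamma\in\Gamma:|\gamma|\le r,\ |\gamma^*|\le s\}.
\]
A \textbf{denominator} is one of the numbers $q_1,q_2,\dots$.

\begin{lem}\label{lem:lattice}
Let $q$ be a denominator.
\begin{enumerate}
\item For all $a,b\in\R$ there is $\gamma\in\Gamma$ with $|\gamma-a|\le1/q$ and $|\gamma^*-b|\le2q$.
\item For all $c>0$ we have $\#\Gamma(c/q,cq)\le4(c+2)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(\gamma,\gamma^*)$ form a lattice of covolume $\alpha>1$ in $\R^2$. Let $q=q_{j+1}$. By Fact \ref{fact:cf}, the elements $p_j-q_j\alpha$ and $p_{j+1}-q_{j+1}\alpha$ form a basis of $\Gamma$ and lie in $\Gamma(1/q,2q)$. So the lattice has a fundamental parallelogram inside $[-1/q,1/q]\times[-2q,2q]$. Its translates tile the plane, which gives (1). Comparing areas gives (2).
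\end{proof}

\begin{defn}
A \textbf{scale} is a sequence $(Q_i)_{i\in\N}$ such that $Q_0=1$, the other terms are denominators, and $Q_{i+1}\ge2Q_i$. Given a scale, set $D_i:=\Gamma(2/Q_i,4Q_{i+1})$. A \textbf{code} is a sequence of pairs $(\gamma_i,\eta_i)\in D_i^2$ with $\eta_i=0$ for almost all $i$. Its \textbf{value} is $\sum_i(\gamma_i+\eta_i^*)$.

A set $X\subseteq\R^d$ has \textbf{width at most $w$} if for every scale there are colorings $\tau_i:(D_i^2)^d\to\{1,\dots,w\}$ with the following property: whether the value of a $d$-tuple of codes lies in $X$ depends only on the sequence of colors of its terms.
\end{defn}

Every real number has a code. For $y\in[-1,1]$, use Lemma \ref{lem:lattice} to choose $g_i\in\Gamma$ with
\begin{equation}\label{eq:approx}
g_0=0,\qquad|g_i-y|\le1/Q_i,\qquad|g_i^*|\le2Q_i,
\end{equation}
and put $\gamma_i:=g_{i+1}-g_i$. If $|y|\le1/Q_1$, we can take $g_1=0$ and hence $\gamma_0=0$. For $m\in\Z$, choose $h_0\in\Gamma$ with $|h_0|\le1$ and $h_0^*=m$. For $i\ge1$ choose $h_i\in\Gamma$ with $|h_i|\le1/Q_i$ and $|h_i^*-m|\le2Q_i$, taking $h_i=0$ once $|m|\le2Q_i$. Put $\eta_i:=h_i-h_{i+1}$. Then $(\gamma_i,\eta_i)_i$ is a code for $y+m$.

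\begin{prop}\label{prop:width}
For every formula $\varphi(x,z)$ there is $w$ such that, for all parameters $b$, the set defined by $\varphi(x,b)$ in $\cZ_\alpha$ has width at most $w$.
\end{prop}

\begin{proof}
Fix $c\ge1$ and a scale, and let $E_i:=\Gamma(c/Q_i,cQ_{i+1})$. We first color the sets $E_i$ so that the colors of a sequence $(\xi_i)\in\prod_iE_i$ determine the sign of $\sum_i\xi_i$ and, if almost all $\xi_i$ vanish, the sign of $\sum_i\xi_i^*$. The number of colors will not depend on the scale.

The sets $A_i:=\Gamma(2c/Q_i,2cQ_i)$ have bounded size by Lemma \ref{lem:lattice}. Number the elements of each, starting with $0$. The color of $\xi\in E_i$ records
\begin{itemize}
\item for each $\kappa\in A_i$, the number of $\kappa+\xi$ in $A_{i+1}$ if it lies there, and otherwise the sign of $\kappa+\xi$;
\item for each $\kappa\in A_{i+1}$, the number of $\kappa+\xi$ in $A_i$ if it lies there, and otherwise the sign of $(\kappa+\xi)^*$.
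\end{itemize}
In particular it records whether $\xi=0$. Let $S_i:=\sum_{j<i}\xi_j$ and $R_i:=\sum_{j\ge i}\xi_j$. Then $|S_i^*|\le2cQ_i$ and $|R_i|\le2c/Q_i$. The colors determine $S_0,S_1,\dots$ for as long as $S_i\in A_i$. If this lasts forever, the total sum is $0$. Otherwise the first $S_i\notin A_i$ satisfies $|S_i|>|R_i|$, so its recorded sign is the sign of the total sum. If almost all $\xi_i$ vanish, we follow $R_i$ downwards in the same way, starting from $R_i=0$. Either we learn $R_0\in A_0$ exactly, or we reach $R_i\notin A_i$. In the latter case $|R_i^*|>|S_i^*|$, and the recorded sign of $R_i^*$ is that of $\sum_j\xi_j^*$.

Now consider the relations $x<y$, $x+y=z$, $x\in\Z$ and $x\in\alpha\Z$. Each is a condition on a signed sum $u$ of at most three values of codes. Write $u=y+m$, where $y=\sum_i\gamma_i$ and $m=\sum_i\eta_i^*$ with $\gamma_i,\eta_i\in\Gamma(6/Q_i,12Q_{i+1})$. Put $\eta:=\sum_i\eta_i$. Then $|y|,|\eta|\le12$ and $\eta-m\in\alpha\Z$. The sign of $u$, and whether $u\in\Z$, are determined by the signs of $y-j$ and $m+j$ for integers $|j|\le13$. Moreover, $u\in\alpha\Z$ if and only if $y+\eta-j\alpha=0$ for some integer $|j|\le24$. After absorbing $j$ or $j\alpha$ into the zeroth term, all these signs are covered by the colorings above with $c=100$. So the four relations have finite width.

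Boolean combinations are handled by products of colorings. For a projection, color $u\in(D_i^2)^d$ by the set of pairs $(\tau_i(u,v),\epsilon(v))$, where $v$ ranges over $D_i^2$ and $\epsilon(v)$ records whether the second entry of $v$ is zero. This uses at most $2^{2w}$ colors. If two tuples of codes have the same new colors, a witness for one can be replaced term by term by a witness for the other, and the result is again a code. Finally, fixing codes for the parameters does not increase the number of colors.
\end{proof}

Two subsets of $\R^e$ have the same \textbf{germ} if they agree on a neighborhood of $0$.

\begin{lem}\label{lem:germs}
Let $X\subseteq\R^d\times\R^e$ have width at most $w$. Then the fibers $X_\gamma$, for $\gamma\in(\Gamma\cap[-1,1])^d$, have at most $w$ distinct germs.
\end{lem}

\begin{proof}
Given $w+1$ such points $\gamma$, choose a scale for which they all lie in $D_0^d$. Code them by their zeroth terms alone. Code each $h\in\R^e$ with $|h|\le1/Q_1$ with vanishing zeroth term. The zeroth color of $(\gamma,h)$ then depends only on $\gamma$, and the other colors only on $h$. Two of the points $\gamma$ give the same zeroth color, and their fibers agree for $|h|\le1/Q_1$.
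\end{proof}

The next proof uses the exchange argument known for $\omega$-automatic structures \cite{KL,BKR}.

\begin{lem}\label{lem:cosets}
Let $X\subseteq[-1,1]$ have width at most $w$ and meet more than $w$ cosets of $\Gamma$. Then there are $y\in X$ and nonzero $v_0,v_1,\ldots\in\Gamma$, all of the same sign, such that $|v_{n+1}|<|v_n|/3$ and $y+\sum_{n\in A}v_n\in X$ for all $A\subseteq\N$. In particular, $X$ is uncountable.
\end{lem}

\begin{proof}
Let $y_0,\dots,y_w\in X$ lie in distinct cosets. For each denominator $q$ choose $g_j(q)\in\Gamma$ with $|g_j(q)-y_j|\le1/q$ and $|g_j(q)^*|\le2q$. For $j\ne j'$, the difference $g_j(q)-g_{j'}(q)$ converges to a point outside $\Gamma$, so it takes each value only finitely often. We can thus choose a scale such that for every $i\ge1$ the elements
\[
\gamma_{j,i}:=g_j(Q_{i+1})-g_j(Q_i),\qquad j=0,\dots,w,
\]
are distinct. With $\gamma_{j,0}:=g_j(Q_1)$, the sequence $(\gamma_{j,i},0)_i$ is a code for $y_j$, as in \eqref{eq:approx}. There are $j\ne j'$ such that $(\gamma_{j,i},0)$ and $(\gamma_{j',i},0)$ have the same color for infinitely many $i\ge1$. Exchanging these terms at any set of such positions preserves membership in $X$. Take $y:=y_j$, and take for $(v_n)$ a suitable subsequence of the nonzero differences $\gamma_{j',i}-\gamma_{j,i}$, which tend to $0$.
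\end{proof}

\begin{lem}\label{lem:group}
Let $G$ be a subgroup of $\R$ such that $G\cap[-1,1]$ is definable and uncountable. Then $G=\R$.
\end{lem}

\begin{proof}
Let $w$ bound the width of $G\cap[-1,1]$, and take $(v_n)$ from Lemma \ref{lem:cosets}. All subsums of $(v_n)$ lie in $G$, and we may assume $v_n>0$. Recursively choose a subsequence $u_0>u_1>\cdots$ of $(v_n)$ with $u_0\le1/2$, and denominators $r_1\ge2$ and $r_{i+1}\ge2r_i$, such that for all $i\ge1$
\[
U_i:=\{cu_i:c\in\N,\ cu_i\le u_{i-1}\}\subseteq\Gamma(u_{i-1},r_i)\qquad\text{and}\qquad u_{i+1}\le1/r_i.
\]
By the greedy algorithm, every element of $[0,u_0)$ has the form $\sum_{i\ge1}z_i$ with $z_i\in U_i$. So it suffices to show that all such sums over odd $i$, and all such sums over even $i$, lie in $G$. These sums lie in $[0,1]$.

For odd $i$ use the scale with $Q_n:=r_{2n-1}$ for $n\ge1$. Then $U_{2n+1}\subseteq D_n$ for all $n$. Put $t_n:=u_{2n+1}$. Color each $c\in\N$ with $ct_n\in U_{2n+1}$ by $\tau_n(ct_n,0)$, and let $h_n(c)$ be the number of colors occurring among $0,\dots,c$. We show by induction on $j$ that $\sum_nc_nt_n\in G$ whenever $h_n(c_n)\le j$ for all $n$. The case $j=w$ is what we need.

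Replace each $c_n$ by the least number of the same color. This preserves the hypothesis and does not affect whether the sum lies in $G$. If $j=1$, all $c_n$ are now $0$. If $j>1$, put $c_n':=\max(c_n-1,0)$. The color of a positive $c_n$ does not occur earlier, so $h_n(c_n')\le j-1$ for all $n$. Thus $\sum_nc_n't_n\in G$. This sum differs from $\sum_nc_nt_n$ by a subsum of $(v_n)$, which completes the induction.

For even $i$ argue in the same way with $Q_n:=r_{2n}$, for which $U_{2n+2}\subseteq D_n$.
\end{proof}

An \textbf{$L$-net} is a set $\Lambda\subseteq\Z^d$ such that every point of $\Z^d$ is within distance $L$ of a point of $\Lambda$.

\begin{lem}\label{lem:patches}
Let $\alpha$ be quadratic and let $Y\subseteq\Z^d$ be definable. There are $w,M\in\N$ such that for every sufficiently large $L$ there is an $L$-net $\Lambda$ with the following properties:
\begin{enumerate}
\item every coordinate of every point of $\Lambda$ is within $M/L$ of $\alpha\Z$,
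\item there are at most $w$ distinct sets $(Y-\lambda)\cap B(0,5L)$ with $\lambda\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be the largest denominator with $2q\le L$. By Fact \ref{fact:cf} we have $L\le Mq$ for an integer $M$ depending only on $\alpha$. The set $\Lambda:=\{\eta^*:\eta\in\Gamma,\ |\eta|\le1/q\}^d$ satisfies (1), and it is an $L$-net by Lemma \ref{lem:lattice}.

Let $w$ bound the width of $\{(x,y_1,\dots,y_{5M}):x+y_1+\dots+y_{5M}\in Y\}$. Given $w+1$ points of $\Lambda$, take a scale with $Q_1=q$ and with $Q_2$ so large that these points have codes in which only the terms $\eta_1$ are nonzero. Points of $B(0,q)$ have codes in which only the terms $\eta_0$ are nonzero, and every point of $B(0,5L)$ is a sum of $5M$ of them. As in Lemma \ref{lem:germs}, two of the given points yield the same set in (2).
\end{proof}

\section{The main argument}

Fix $d\ge1$, $\delta>0$ and a field $\F$. The ring $\F[T^{\pm}]$ of Laurent polynomials in $d$ variables acts on functions $f:\Z^d\to\F$ by
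\[
(pf)(x):=\sum_vp_vf(x+v),\qquad\text{where }p=\sum_vp_vT^v.
\]
Let $\rad p$ be the largest norm of an exponent of $p$. If $f$ vanishes on $B(x,r)$, then $pf$ vanishes on $B(x,r-\rad p)$.

\begin{defn}
Let $w\ge2$ be an integer. We say $f:\Z^d\to\F$ is \textbf{$(w,\delta)$-birecognizable} if for every $L\ge w$ there are $L$-nets $\Lambda,\Lambda'$ such that
\begin{enumerate}
\item the functions $y\mapsto f(\lambda+y)$ on $B(0,5L)$, for $\lambda\in\Lambda$, span a space of dimension at most $w$, and the same holds for $\Lambda'$,
\item $(\Lambda-\Lambda)\cap(\Lambda'-\Lambda')\cap B(0,L^{1+\delta})=\{0\}$.
\end{enumerate}
A set $S\subseteq\Z^d$ is \textbf{$(K,r,R)$-scattered} if it is a union of at most $K$ sets, none of which contains two points whose distance lies in $(r,R]$.
\end{defn}

Suppose $S$ is $(K,r,R)$-scattered. Then every subset of $S$ of diameter at most $R$ is a union of at most $K$ sets of diameter at most $r$. Also, the set of points within distance $s$ of $S$ is $(K,r+2s,R-2s)$-scattered.

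\begin{thm}\label{thm:main}
There is $C=C(d,\delta)$ such that for every $(w,\delta)$-birecognizable $f$ there is a nonzero $p\in\F[T^\pm]$ with $\rad p\le w^C$ and the following properties:
\begin{enumerate}
\item $\supp(pf)$ is $(w^C,r,r^{1+\delta/2})$-scattered for every $r\ge w^C$,
\item for $N\ge1$, every subset of $\supp(pf)$ of diameter at most $N$ has at most $w^{C\log(2+\log N/\log w)}$ elements.
\end{enumerate}
\end{thm}

For the rest of this section, fix such an $f$ and put $K:=w^2(8w^2)^d$.

\subsection{One scale}

\begin{prop}\label{prop:one}
For every $L\ge w$ there is a nonzero $p_L\in\F[T^\pm]$ with $\rad p_L\le L$ such that $\supp(p_Lf)$ is $(K,2L,L^{1+\delta}-2L)$-scattered.
\end{prop}

\begin{proof}
For each $x\in\Z^d$ choose $\lambda(x)\in\Lambda$ and $\lambda'(x)\in\Lambda'$ within distance $L$ of $x$, and set
\[
e(x):=\lambda(x)-\lambda'(x)\in B(0,2L).
\]
Let $\phi_x$ be the function equal to $f(\lambda(x)+y)$ for $y\in B(0,3L)$ and to $0$ elsewhere. Put $\eps:=L/(2w^2)$, and partition $B(0,2L)$ into at most $(8w^2)^d$ parts of diameter at most $\eps$.

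Fix a part $E$ and a point $e_0\in E$, and let $I:=\{x:e(x)\in E\}$. For $x\in I$ put $a(x):=e(x)-e_0$. Let $\phi_x'$ be the function equal to $f(\lambda'(x)+e_0+y)$ for $y\in B(0,3L)$ and to $0$ elsewhere. Then
\begin{equation}\label{eq:overlap}
\phi_x=T^{a(x)}\phi_x'\quad\text{on }B(0,3L-\eps).
\end{equation}
Choose functions $\psi_1,\dots,\psi_w$ whose span contains all $\phi_x$, and $\psi_{w+1},\dots,\psi_{2w}$ whose span contains all $\phi_x'$. For $m\in\F[T^\pm]^{2w}$ set $\Phi(m):=\sum_jm_j\psi_j$. Choose $u_x\in\F^w\times\{0\}^w$ and $u_x'\in\{0\}^w\times\F^w$ with $\Phi(u_x)=\phi_x$ and $\Phi(u_x')=\phi_x'$, and put
\[
\rho_x:=u_x-T^{a(x)}u_x'.
\]
The entries of $\rho_x$ have radius at most $\eps$. By \eqref{eq:overlap}, $\Phi(\rho_x)$ vanishes on $B(0,3L-\eps)$. Let $W\subseteq\F(T)^{2w}$ be the span of the $\rho_x$, $x\in I$, over the field of rational functions. Call $x\in I$ \textbf{exceptional} if $u_x\notin W$.

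We claim that $e$ takes at most $w^2$ values on the exceptional points of $I$. For a nonzero rational function $g/h$, let $\ord(g/h)\in\Z^d$ be the difference of the lexicographically least exponents of $g$ and $h$. Fix a basis of $\F(T)^{2w}/W$. For a nonzero vector $v$ in this quotient, let $\nu(v):=(i,\ord v_i)$, where $v_i$ is its first nonzero coordinate. Vectors with distinct values of $\nu$ are linearly independent over $\F$. Hence $\nu$ takes at most $w$ values on the nonzero classes $\bar u_x$, and at most $w$ values on the nonzero classes $\bar u_x'$. If $x$ is exceptional, then $\bar u_x=T^{a(x)}\bar u_x'\ne0$. So $a(x)$ is the difference of the second components of $\nu(\bar u_x)$ and $\nu(\bar u_x')$. This proves the claim.

Now suppose $x\in I$ is not exceptional. Choose a basis $\rho_{x_1},\dots,\rho_{x_s}$ of $W$, where $s\le2w$, and a nonzero $s\times s$ minor $\Delta_x$ of the matrix it forms. (Take $\Delta_x=1$ if $s=0$.) By Cramer's rule,
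\[
\Delta_xu_x=\sum_jc_j\rho_{x_j},
\]
where $\Delta_x$ and the $c_j$ are Laurent polynomials of radius at most $2w\eps$. Applying $\Phi$, we see that $\Delta_x\phi_x$ vanishes on $B(0,3L-\eps-2w\eps)$.

Do this for every part $E$. Choose at most $w$ non-exceptional points whose functions $\phi_x$ span those of all non-exceptional points. Let $p_L$ be the product of the corresponding $\Delta_x$. Then $p_L\ne0$ and $\rad p_L\le2w^2\eps=L$. The function $p_L\phi_x$ vanishes on $B(0,3L-\eps-2w^2\eps)\supseteq B(0,L)$ for the chosen points, and by linearity for all non-exceptional points. Evaluating at $x-\lambda(x)$ gives $(p_Lf)(x)=0$ for every non-exceptional $x$.

It follows that $e$ takes at most $K$ values on $\supp(p_Lf)$. Suppose $e(x)=e(x')$. Then $\lambda(x)-\lambda(x')=\lambda'(x)-\lambda'(x')$, so this vector is zero or has norm greater than $L^{1+\delta}$. Thus $|x-x'|\le2L$ or $|x-x'|>L^{1+\delta}-2L$.
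\end{proof}

\subsection{All scales}
The polynomial $p_L$ depends on $L$. We will see that one polynomial from a small scale already does the work of all later ones. The reason is that a function satisfying a recurrence cannot have isolated clusters in its support.

\begin{lem}\label{lem:partner}
Let $g:\Z^d\to\F$, let $x\in\supp g$, and let $p\ne0$ satisfy $\rad p\le L$. If $pg$ vanishes on $B(x,9L)$, then there is $y\in\supp g$ with $6L<|y-x|\le8L$.
\end{lem}

\begin{proof}
Let $y$ be the lexicographically largest point of $\supp g\cap B(x,8L)$, and let $v_0$ be the lexicographically least exponent of $p$. Since $(pg)(y-v_0)=0$, there is another exponent $v$ with $y+v-v_0\in\supp g$. This point is lexicographically larger than $y$, so it lies outside $B(x,8L)$. It is within distance $2L$ of $y$, so $|y-x|>6L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants depend only on $d$ and $\delta$. Let $t$ be the least positive integer with $2^t>tK$, and put $M:=22\cdot4^t$. Let $L_0\ge w$ be the least integer with $L_0^\delta\ge(M+2)M^{1+\delta}$. The numbers $tK$, $M$ and $L_0$ are all $w^{O(1)}$. Put $p:=p_{L_0}$, $g:=pf$ and $S:=\supp g$. We show by induction on $n$ that, for $L=M^nL_0$,
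\begin{equation}\label{eq:ind}
S\text{ is }\big(tK,\ 2L,\ (L/M)^{1+\delta}-2L\big)\text{-scattered}.
\end{equation}
For $n=0$ this follows from Proposition \ref{prop:one}. Assume \eqref{eq:ind} for $L$. For $j=1,\dots,t$ put $L_j:=4^jL$ and $S_j:=\supp(p_{L_j}f)$.

We claim that every $x\in S$ is within distance $21L_t$ of some $S_j$. Suppose not. Since $p_{L_j}g=p(p_{L_j}f)$ and $\rad p\le L_t$, each $p_{L_j}g$ vanishes on $B(x,20L_t)$. By Lemma \ref{lem:partner}, for every $j$, every point of $S\cap B(x,11L_t)$ has a partner in $S$ at a distance in $(6L_j,8L_j]$.

Start from $x$, and for $j=t,t-1,\dots,1$ in turn either stay at the current point or move to such a partner. We remain within distance $8(L_1+\dots+L_t)<11L_t$ of $x$, so every step is possible. Two sequences of choices that first differ at step $j$ end at distance more than
\[
6L_j-16(L_1+\dots+L_{j-1})>\tfrac23L_j>2L.
\]
So $S\cap B(x,11L_t)$ contains $2^t$ points at mutual distances greater than $2L$. But its diameter is at most $ML$, and $ML\le(L/M)^{1+\delta}-2L$ by the choice of $L_0$. By \eqref{eq:ind} it is a union of at most $tK<2^t$ sets of diameter at most $2L$. This contradiction proves the claim.

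By Proposition \ref{prop:one}, each $S_j$ is $(K,2L_t,L^{1+\delta}-2L_t)$-scattered. By the claim, $S$ is therefore $(tK,44L_t,L^{1+\delta}-44L_t)$-scattered. Since $44L_t=2ML$, this is \eqref{eq:ind} for $ML$.

Given $r\ge2L_0$, take $L=M^nL_0$ with $2L\le r<2ML$. By \eqref{eq:ind}, $S$ is $(tK,r,R)$-scattered for $R:=(r/(2M^2))^{1+\delta}-r$. There is $r_0=w^{O(1)}$, with $r_0\ge2L_0$, such that $R\ge r^{1+\delta/2}$ for all $r\ge r_0$. This proves (1).

Put $r_{j+1}:=r_j^{1+\delta/2}$. A subset of $S$ of diameter at most $r_{j+1}$ is a union of at most $tK$ sets of diameter at most $r_j$. So a subset of diameter at most $r_j$ has at most $(tK)^j(r_0+1)^d$ elements. As $r_0\ge w$, we have $r_j\ge N$ for some $j=O(\log(2+\log N/\log w))$. This proves (2).
\end{proof}

\section{Proof of the main theorems}

\subsection{Integer bases}

\begin{proof}[Proof of Theorem C]
We may assume that $w$ is an integer. Extend $f$ by zero to $\Z^d$. Given $L\ge1$, choose $n,m$ with $k^n\le L<k^{n+1}$ and $\ell^m\le L<\ell^{m+1}$. The sets $\Lambda:=k^n\Z^d$ and $\Lambda':=\ell^m\Z^d$ are $L$-nets. The ball $B(0,5L)$ is covered by $(10k)^d$ cubes $k^na+\{0,\dots,k^n-1\}^d$. Hence the functions $y\mapsto f(\lambda+y)$ on this ball, for $\lambda\in\Lambda$, span a space of dimension at most $(10k)^dw$. The same holds for $\Lambda'$ with $\ell$ in place of $k$.

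For a prime $\pi$, let $x_\pi:=v_\pi(k)\log\pi/\log k$ and $y_\pi:=v_\pi(\ell)\log\pi/\log\ell$, where $v_\pi$ is the $\pi$-adic valuation. Both families sum to $1$, and they are different because $k$ and $\ell$ are multiplicatively independent. So $\sum_\pi\max(x_\pi,y_\pi)=1+2\delta$ for some $\delta>0$, and
\[
\log\lcm(k^n,\ell^m)=\sum_\pi\max(x_\pi\log k^n,\ y_\pi\log\ell^m)\ge(1+2\delta)\log\frac{L}{k\ell}.
\]
Thus $\lcm(k^n,\ell^m)>L^{1+\delta}$ for large $L$. It follows that $f$ is $(cw,\delta)$-birecognizable for an integer $c=c(k,\ell,d)$. Take $p$ from Theorem \ref{thm:main}, and put $P(z):=z^vp(z_1^{-1},\dots,z_d^{-1})$ with $v:=(\rad p,\dots,\rad p)$. The coefficient of $z^x$ in $P(z)\sum_nf(n)z^n$ is $(pf)(x-v)$. The theorem follows, since $cw=w^{O(1)}$.
\end{proof}

\begin{ex}\label{ex:sharp}
The bound \eqref{eq:bound} is optimal up to the value of $C$. Let $h\ge2$, let $b_0$ be the least power of $k\ell$ with $b_0\ge2h$, and let $b_i:=b_0^{2^i}$. Set
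\[
X_i:=\Big\{\sum_{j<i}c_jb_j:c_j\in\{0,\dots,h-1\}\Big\}\subseteq[0,b_i/2),\qquad X:=\bigcup_iX_i.
\]
For each $i$, the set $X$ is a union of translates of $X_i$ by distinct multiples of $b_i$.

Given $n$, let $i$ be least with $b_{i+1}>k^n$. Then $X_i\subseteq[0,k^n)$, and $k^n$ divides $b_{i+m}$ for some $m$ depending only on $k$ and $\ell$. The set $X_{i+m}$ is a union of $h^m$ translates of $X_i$, so it meets at most $2h^m$ rows of the matrix \eqref{eq:matrix} of the characteristic function of $X$. Every nonzero row is a copy of one of these. The same applies to $\ell$, so both ranks are at most $w:=2h^m$ for a suitable $m$.

Let $P\ne0$ have degree less than $b_j/2$. The translates of $X_j$ contribute nonzero polynomials with disjoint supports to $P(z)\sum_{x\in X}z^x$. So this series has at least $h^{i-j}$ terms of degree below $b_i$. For all large $N$, it therefore has at least $w^{c\log(\log N/\log w)}$ terms up to degree $N$, where $c=c(k,\ell)>0$.
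\end{ex}

\begin{proof}[Proof of Corollary D]
Let $f:\N\to\Q$ be the characteristic function of $X$. At each cut, an automaton passes on only its state, and truncation at $N$ creates at most one new nonzero row. So both ranks of $f$ are at most $w+1$. Say the base-$k$ automaton reads the most significant digit first. Then each matrix \eqref{eq:matrix} has at most $w+2$ distinct rows.

Take $P$ from Theorem C. Dividing by a power of $z$ and multiplying by $1-z$, we may assume $P(0)\ne0$ and $D:=\deg P\ge1$. Cut $\{0,\dots,N-1\}$ between $x-1$ and $x$ whenever $z^x$ occurs in $P(z)\sum_nf(n)z^n$. The number of resulting intervals has the required bound. On each such interval $J$, the function $f$ satisfies a recurrence of order $D$ that can be run in both directions.

Choose $n$ with $D\le k^n<kD$. If $J$ contains $w+3$ consecutive blocks $[ak^n,(a+1)k^n)$, then $f$ is the same on two of them. By the recurrence, the distance between these two blocks is a period of $f$ on $J$, and it is at most $(w+2)kD$. Otherwise $J$ has length at most $(w+4)kD$, and its length is a period.
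\end{proof}

If $X$ comes from a sequence avoiding $m$-th powers, each interval has length at most $mw^C$. Then $u:=\log N/\log w$ satisfies $u\le O(1)+C\log(2+u)$, so $u$ is bounded. This gives the lower bound $N^c$ stated in the introduction.

\subsection{Bounded sets}
Suppose $1,\alpha,\beta$ are linearly independent over $\Q$, so that $\Gamma_\alpha\cap\Gamma_\beta=\Z$. Call a set \textbf{common} if it is definable in both $\cZ_\alpha$ and $\cZ_\beta$. Every set definable from common sets is common.

\begin{lem}\label{lem:finite}
Let $(X_b)$ be the family of fibers of a common set, and suppose all $X_b$ lie in one bounded interval. There is $n$ such that every countable $X_b$ has at most $n$ elements, and every open $X_b$ has at most $n$ components.
\end{lem}

\begin{proof}
After rescaling, the interval is $[-1,1]$. By Proposition \ref{prop:width} and Lemma \ref{lem:cosets}, a countable $X_b$ meets boundedly many cosets of $\Gamma_\alpha$ and boundedly many cosets of $\Gamma_\beta$. Hence it meets boundedly many cosets of $\Z$, which proves the first statement. For the second, apply the first to the set of endpoints of the components of $X_b$.
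\end{proof}

\begin{lem}\label{lem:omin}
Every common set $X\subseteq[0,1]$ is a finite union of points and intervals.
\end{lem}

\begin{proof}
By Lemma \ref{lem:finite}, the interior of $X$ and the interior of $[0,1]\setminus X$ have finitely many components. So it suffices to show that their union is dense in $[0,1]$. Suppose instead that $X$ is dense and codense in an open interval $I$ of length $l$. For $s\in\R$ let
\[
E_s:=\{x\in I:X-x\text{ and }X-x-s\text{ have the same germ}\}.
\]
Each $E_s$ is open, and has at most $n$ components for some $n$ independent of $s$. Let $w$ bound the widths in $\cZ_\alpha$ of the sets $\{(u,h):x+u+h\in X\}$, for all $x$.

Let $t\in\Gamma_\alpha$ satisfy $0<wt<l/2$. By Lemma \ref{lem:germs}, for every $x$ in the left half of $I$ there are $0\le i<j\le w$ with $x+it\in E_{(j-i)t}$. Hence one of $E_t,\dots,E_{wt}$ contains an interval of length at least $l/(2n(w+1)^2)$. Let $t$ tend to $0$. By compactness we obtain an open interval $J\subseteq I$ and positive numbers $s_m\to0$, each less than a third of the length of $J$, such that $J\subseteq E_{s_m}$ for all $m$.

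Let $X'\subseteq\R$ be the $s_0$-periodic set that agrees with $X$ on $J$. The sets $X'$ and $X'-s_m$ are $s_0$-periodic and agree on an interval longer than $s_0$, so they are equal. Thus the group $G$ of periods of $X'$ is dense. The intersection of $X'$ with any bounded interval is common, so $G\cap[-1,1]$ is common. This set is infinite, hence uncountable by Lemma \ref{lem:finite}. By Lemma \ref{lem:group} we get $G=\R$. Then $X'$ is $\emptyset$ or $\R$, which contradicts the choice of $I$.
\end{proof}

Consequently the common subsets of the powers of $(0,1)$ form an o-minimal structure on $(0,1)$, to which cell decomposition applies.

\begin{lem}\label{lem:affine}
Let $U\subseteq(0,1)^d$ be a nonempty open box, and let $f:U\to(0,1)$ be continuous with common graph. Then $f$ is affine, with rational linear part, on some nonempty open set.
\end{lem}

\begin{proof}
Write $x\sim x'$ if $f(x+h)-f(x)=f(x'+h)-f(x')$ for all sufficiently small $h$. Apply Lemma \ref{lem:germs} to $\{(x,h,y):f(x+h)-f(x)=y\}$. By continuity of $f$, it shows that $\Gamma_\alpha^d\cap U$ meets only finitely many classes. So one class is somewhere dense. By o-minimality it contains a closed box $V$ with nonempty interior.

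Fix $x_0\in V$ and put $g(h):=f(x_0+h)-f(x_0)$. The closed sets
\[
\{x\in V:f(x+h)-f(x)=g(h)\text{ whenever }|h|<1/n\},
\]
for large $n$, cover $V$. By Baire's theorem one of them has interior. Hence $g$ is additive near $0$. Being continuous, it is linear near $0$, and $f$ is affine on a nonempty open set.

Let $\lambda$ be a coefficient of $g$. The map $x\mapsto\lambda x$ is common on a small interval $I$ around $0$. The set $\lambda(\Gamma_\alpha\cap I)$ is countable and definable in $\cZ_\alpha$, so it meets finitely many cosets of $\Gamma_\alpha$ by Lemma \ref{lem:cosets}. Therefore finitely many cosets of $H:=\{\gamma\in\Gamma_\alpha:\lambda\gamma\in\Gamma_\alpha\}$ cover $\Gamma_\alpha\cap I$. So $H$ is not cyclic. It thus has finite index in $\Gamma_\alpha$ and contains a nonzero integer. Hence $\lambda\in\Q+\Q\alpha$. By symmetry $\lambda\in\Q+\Q\beta$, and so $\lambda\in\Q$.
\end{proof}

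\begin{proof}[Proof of Theorem B]
If (1) fails, then $\Gamma_\alpha\cap\Gamma_\beta$ has finite index in both groups and is definable in both structures. Its intersection with $[0,1]$ is countably infinite, so (2) fails.

Assume (1). After rescaling, it suffices to show that every common subset of $(0,1)^d$ is semilinear. We use induction on $d$, the case $d=1$ being Lemma \ref{lem:omin}. Assume the statement for $d$. By cell decomposition it suffices to show that every common function $f:A\to(0,1)$, with $A\subseteq(0,1)^d$, has semilinear graph.

Let $U$ be the set of points near which $f$ is defined and affine. It is common, because a function on a box is affine if and only if it is continuous and preserves midpoints. So $U$ has finitely many components, each of which is common and hence semilinear. On each component $f$ is affine, and its linear part is rational by Lemma \ref{lem:affine}.

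The semilinear set $A\setminus U$ has empty interior, by cell decomposition and Lemma \ref{lem:affine}. So it is covered by finitely many hyperplanes with rational normal vectors. On such a hyperplane, one coordinate is a semilinear function of the others. Omitting this coordinate maps the part of the graph above the hyperplane bijectively to a common subset of $(0,1)^d$. That set is semilinear by induction, and hence so is this part of the graph.
\end{proof}

\subsection{The general case}
Now let $\alpha,\beta$ be as in Theorem A. Both $1,\alpha,\beta$ and $1,1/\alpha,1/\beta$ are linearly independent over $\Q$. By Fact \ref{fact:hms}, the sets definable in both $\cR_\alpha$ and $\cR_\beta$ are exactly the common sets. As in \cite{BBB} and \cite[Proposition 2.14]{HMS}, we first separate integral and fractional parts.

\begin{lem}\label{lem:split}
Every common set $X\subseteq\R^d$ is a finite union of sets $Y+V$, where $Y\subseteq\Z^d$ is common and $V\subseteq[0,1)^d$ is semilinear.
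\end{lem}

\begin{proof}
For $y,y'\in[0,1)^d$ write $y\approx y'$ if $(X-y)\cap\Z^d=(X-y')\cap\Z^d$. This equivalence relation is common, hence semilinear by Theorem B. It suffices to show that it has finitely many classes. If not, a semilinear set of representatives contains a segment $\{a+tv:0<t<\eps\}$ with $v\in\Z^d\setminus\{0\}$ and $\eps\le1$. For each $m\in\Z^d$, the set $\{t\in(0,\eps):m+a+tv\in X\}$ has finite boundary by Lemma \ref{lem:omin}. The union of these boundaries is countable and common, so it is finite by Lemma \ref{lem:finite}. An interval avoiding it parametrizes equivalent points, a contradiction.
\end{proof}

The next lemma is an adaptation of an argument of Kari and Szabados \cite{KS}, who treat the case $pf=0$.

\begin{lem}\label{lem:binomial}
Let $f:\Z^d\to\{0,1\}$ and let $p\in\Z[T^\pm]$ be nonzero. There are nonzero $v_1,\dots,v_s\in\Z^d$ such that the support of $\prod_j(1-T^{-v_j})f$ is within bounded distance of $\supp(pf)$.
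\end{lem}

\begin{proof}
Let $\mathfrak I$ be the ideal of all $g\in\mathbb C[T^\pm]$ such that $\supp(gf)$ is within bounded distance of $\supp(pf)$. Put $H:=\sum_v|p_v|$ and $p^{(n)}:=\sum_vp_vT^{nv}$. Suppose $p^{(n)}\in\mathfrak I$ and $\pi>H$ is prime. Since $p^{(n\pi)}\equiv(p^{(n)})^\pi\pmod\pi$, the values of $p^{(n\pi)}f$ far from $\supp(pf)$ are divisible by $\pi$. Their absolute values are at most $H$, so they vanish, and $p^{(n\pi)}\in\mathfrak I$. With $r:=H!$, it follows that $p^{(1+jr)}\in\mathfrak I$ for all $j\in\N$.

So a zero $z\in(\mathbb C^\times)^d$ of $\mathfrak I$ satisfies $\sum_vp_vz^v(z^{rv})^j=0$ for all $j\in\N$. By Vandermonde's determinant, $z^{rv}=z^{rv'}$ for two distinct exponents $v,v'$ of $p$. By the Nullstellensatz, $\mathfrak I$ contains a power of $\prod_{v\ne v'}(1-T^{r(v-v')})$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) By Lemma \ref{lem:split} it suffices to treat a common set $Y\subseteq\Z^d$, using a family $\mathcal F$ of subsets of $\Z^d$. Indeed, for $V\subseteq[0,1)^d$ the map $Y\mapsto Y+V$ commutes with integer translations, unions and differences. Splitting into orthants and changing signs, we may assume $Y\subseteq\N^d$.

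Let $f:\Z^d\to\Q$ be the characteristic function of $Y$. For large $L$, let $\Lambda$ and $\Lambda'$ be the $L$-nets given by Lemma \ref{lem:patches} for $\alpha$ and $\beta$. Let $n$ be a nonzero coordinate of an element of $(\Lambda-\Lambda)\cap(\Lambda'-\Lambda')$. Then $\|n/\alpha\|$ and $\|n/\beta\|$ are $O(1/L)$. Fact \ref{fact:schmidt} with $\eps=1/3$ gives $|n|\ge cL^{3/2}$ for a constant $c>0$. So $f$ is $(w,1/3)$-birecognizable for some $w$.

By Theorem \ref{thm:main} and Lemma \ref{lem:binomial}, there are nonzero $v_1,\dots,v_s\in\Z^d$ such that
\[
g:=\prod_j(1-T^{-v_j})f
\]
has at most $(\log N)^{O(1)}$ nonzero values in $B(0,N)$ for $N\ge 3$. Choose a linear form $\sigma$ with positive coefficients that vanishes on no $v_j$. Replacing $v_j$ by $-v_j$ only translates $g$ and changes its sign, so we may assume $\sigma(v_j)>0$ for all $j$.

The formal series having finitely many exponents in each half-space $\{\sigma\le t\}$ form a ring. In this ring each $1-z^{v_j}$ is invertible, and
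\[
\sum_xf(x)z^x=\Big(\sum_yg(y)z^y\Big)\prod_j\sum_{n\ge0}z^{nv_j}.
\]
Let $\Pi$ be the set from Fact \ref{fact:woods}, and let $S$ be the set of points where $g$ is odd. Reducing modulo $2$, we find that $x\in Y$ if and only if $x\in y+\Pi$ for an odd number of $y\in S$. Only points $y$ with $\sigma(y)\le\sigma(x)$ contribute, and $S$ is within bounded distance of $\N^d$. So for $x\in B(0,N)$ only points with $|y|=O(N)$ contribute. Thus $Y$ agrees on $B(0,N)$ with the symmetric difference of $(\log N)^{O(1)}$ translates of $\Pi$.

(2) Let $R$ be a large integer and put $R_i:=R^{3^i}$. By Dirichlet's theorem there are integers $1\le e_i\le R_i^2$ with $\|e_i\alpha\|,\|e_i\beta\|\le1/R_i$. Set
\[
X:=\Big\{\sum_{i\in A}e_i:A\subseteq\N\text{ finite}\Big\}.
\]
By Fact \ref{fact:ost}, the nonzero digits of $e_i$ with respect to $\alpha$ lie in the window of positions $j$ with $cR_i\le q_j\le R_i^2$. Since $R_{i+1}=R_i^3$ and $R$ is large, we have $e_{i+1}>10e_i$, and by Fact \ref{fact:cf} consecutive windows are separated by at least five positions. So the Ostrowski representation of a sum of distinct $e_i$ is obtained by superposing those of the summands.

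Let the word $a$ superpose the digits of all $e_i$. Let the word $b$ have one digit $1$ in each gap between consecutive windows and zeros elsewhere. A natural number lies in $X$ if and only if, on each segment delimited by the ones of $b$, its digits are all zero or agree with $a$. An automaton reading $a$ and $b$ can check this. By the remark after Fact \ref{fact:hms}, $X$ is definable in $\cR_\alpha$. By symmetry it is definable in $\cR_\beta$.

Let $\mathcal F$ be a finite family of subsets of $\R$ definable in $(\R,<,+,\Z)$. For $M\ge1$, call $x\in\Z$ a \textbf{defect} of a set if exactly one of $x$ and $x+M$ belongs to it. Choose $M$ such that each member of $\mathcal F$ has finitely many defects. Then a Boolean combination of $n$ integer translates of members of $\mathcal F$ has $O(n)$ defects.

Fix $j$ with $e_j>2M$, and let $i>j$. For every $A\subseteq\{j,\dots,i-1\}$, the point $x=e_0+\dots+e_{j-1}+\sum_{h\in A}e_h$ lies in $X$, and the next point of $X$ is at least $e_j/2$ further on. So $x$ is a defect of $X$, and $x+M\le e_i\le R_{i+1}$. If $R_{i+1}\le N<R_{i+2}$, the number of translates needed on $[-N,N]$ is therefore at least a constant times $2^i$. This is at least a constant times $(\log N)^{\log2/\log3}$, which exceeds $(\log N)^{1/2}$ for large $N$.
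\end{proof}

\section{Conclusion}

The rigidity in Cobham's theorem does not depend on having one finite automaton that works at all positions. It is enough that little information crosses each cut between digits. What uniformity adds is the exclusion of sums of doubly exponentially growing terms, such as those in Example \ref{ex:sharp} and Theorem A(2). The bound in Theorem C is exactly what these sets force. The hypothesis of Theorem \ref{thm:main} mentions neither digits nor automata, so it can be tested in other numeration systems.

Some questions remain. Theorem A determines the size of the failure up to the exponent of $\log N$, but its conclusion is not sufficient for definability in both structures. We also have not treated unbounded sets definable in $\cZ_\alpha$ and $\cZ_\beta$ for non-quadratic $\alpha,\beta$, where simultaneous approximation to $1/\alpha$ and $1/\beta$ has to be taken into account. Finally, we do not know whether Corollary D has an analogue for nondeterministic automata with polynomial dependence on the number of states.

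\end{document}
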